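\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp vanishing viscosity rates for conservation laws with one inflection point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of the vanishing viscosity limit for 1-d scalar conservation laws whose flux has one inflection point, of finite order. The data are only bounded, and the error is the uniform distance between the primitives, which solve Hamilton--Jacobi equations. For a nondegenerate inflection, as in the cubic and Buckley--Leverett fluxes, the optimal rate is the power $2/3$ of the viscosity.
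\end{abstract}

\vspace{8mm}

Adding a viscosity $\nu$ to a first order Hamilton--Jacobi equation changes its Lipschitz solutions by $O(\nu^{1/2})$, as shown by Fleming \cite{F} and by Crandall and Lions \cite{CL}. Kuznetsov \cite{Ku} obtained the same rate in $L^1$ for scalar conservation laws with data of bounded variation. The exponent $1/2$ is optimal for linear equations, whereas a uniformly convex Hamiltonian brings it up to $1$, apart from a logarithm \cite{CD,CG}.

That improvement relies on semiconcavity, or Oleinik's one-sided inequality, which is lost when the flux has an inflection point. We know of no rate better than $\nu^{1/2}$ in the literature for general data and a flux which is neither convex nor concave, even for $f(u)=u^3$.

In this work we find the optimal rate for all smooth fluxes whose second derivative has a single zero, of finite odd order $k$. It is $\nu^{2/3}$ if $k=1$ and $\nu^{(k+2)/(2k+2)}$ if $k\geq3$, with no logarithmic correction. The first rate is attained by a curved shock which emits characteristics, and the second one by a rarefaction wave starting at the inflection point.

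\section{Introduction to the results}

Let $f$ be a $\mathcal C^\infty$ function on $\R$, $I$ a compact interval and $u^0:\R\to I$ a measurable function with primitive $U^0$. For $\nu>0$ we consider
\begin{equation}\label{cl}
u^\nu_t+f(u^\nu)_x=\nu\,u^\nu_{xx},\qquad u^\nu(0,.)=u^0,
\end{equation}
for $t>0$ and $x\in\R$, together with its integrated form
\begin{equation}\label{hj}
U^\nu_t+f(U^\nu_x)=\nu\,U^\nu_{xx},\qquad U^\nu(0,.)=U^0 .
\end{equation}
The following facts are classical (see \cite{CL,K}).

\begin{theo}\label{known}
Equation \eqref{hj} has a unique solution $U^\nu$ with bounded gradient, and $u^\nu=U^\nu_x$ solves \eqref{cl} and takes values in $I$. As $\nu$ goes to $0$, $U^\nu$ converges locally uniformly to the viscosity solution $U$ of $U_t+f(U_x)=0$, $U(0,.)=U^0$, and $u=U_x$ is the entropy solution of $u_t+f(u)_x=0$, $u(0,.)=u^0$. The equations for $U^\nu$ and $U$ satisfy the comparison principle, hence do not increase the uniform distance between solutions.
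\end{theo}

We shall work with the following fluxes:

\begin{defi}\label{flux}
Let $k\geq1$ be an odd integer. The flux $f$ has one inflection point of order $k$ in $I$ if $f''$ vanishes at exactly one point of $I$, this point is interior to $I$, and it is a zero of order $k$ of $f''$. We then let
$$
\alpha=\min\Bigl(\frac23,\frac{k+2}{2k+2}\Bigr).
$$
\end{defi}

Thus $\alpha=2/3$ for $u^3$ and $\alpha=5/8$ for $u^5$. The Buckley--Leverett flux $u^2/(u^2+M(1-u)^2)$ has $k=1$ on $[0,1]$ for every $M>0$, since its second derivative is the product of a positive function and of $(1+M)(2u^3-3u^2)+M$.

Our main result is

\begin{theo}\label{upper}
Let $f$ have one inflection point of order $k$ in $I$. There is a constant $C$, depending only on $f$ and $I$, such that
$$
\Vert U^\nu(t,.)-U(t,.)\Vert_{L^\infty(\R)}\leq C\,\nu^\alpha\,t^{1-\alpha}
$$
for all measurable $u^0:\R\to I$, all $\nu>0$ and all $t\geq0$.
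\end{theo}

This rate is attained by data which do not depend on $\nu$:

\begin{theo}\label{lower}
Let $f$ have one inflection point of order $k$ in $I$.

i) There are a datum $u^0:\R\to I$, a nonempty open interval $I'$ and $c>0$ such that, for all small $\nu$,
$$
|U^\nu(1,x)-U(1,x)|\geq c\,\nu^{2/3}\qquad\mbox{for all } x\in I'.
$$
This datum is Lipschitz except for one jump, and is constant near $-\infty$ and near $+\infty$.

ii) There are a Riemann datum with values in $I$ and $c>0$ such that, for all small $\nu$,
$$
\Vert U^\nu(1,.)-U(1,.)\Vert_{L^\infty(\R)}\geq c\,\nu^{(k+2)/(2k+2)}.
$$
\end{theo}

Since $I$ can be taken small, $i)$ rules out any rate better than $\nu^{2/3}$ for every smooth flux having an inflection point of finite order, whatever its shape elsewhere.

\medskip

Errors for conservation laws are often measured by
$$
d(u^\nu(t,.),u(t,.))=\Vert U^\nu(t,.)-U(t,.)\Vert_{L^1(\R)},
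$$
which is dual to the Lipschitz seminorm, and is the Wasserstein distance of order $1$ when the solutions are probability densities. Nessyahu and Tadmor \cite{NT} proved that it is $O(\nu)$ for uniformly convex fluxes and one-sided Lipschitz data. In our case we obtain

\begin{cor}\label{W1}
Let $f$ have one inflection point of order $k$ in $I$, and let $u^0:\R\to I$ be constant on $]-\infty,-R[$ and on $]R,+\infty[$. Then
$$
d(u^\nu(t,.),u(t,.))\leq C\,(R+t)\,\nu^\alpha t^{1-\alpha}+C\,\nu^2,
$$
with $C$ depending only on $f$ and $I$. For $k=1$ the rate $\nu^{2/3}$ is optimal.
\end{cor}

The closest earlier result is due to Tang, Teng and Xin \cite{TTX}, who proved fractional $L^1$ rates for nonconvex fluxes under piecewise smoothness assumptions on the entropy solution. Theorem \ref{upper} makes no assumption on the structure of the solution. In the uniform norm, Qian, Sprekeler, Tran and Yu \cite{QSTY} showed that $\nu^{1/2}$ is optimal when $f$ is affine on an interval, and asked for examples with a rigorously established exponent in $]1/2,1[$. Cirant and Goffi \cite{CG} obtained upper bounds with such exponents for degenerate convex Hamiltonians. Our upper bound does not cover several inflection points or several space dimensions.

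\medskip

The paper is organized as follows. In Section \ref{sadj} we express $\partial_\nu U^\nu$ as an average along a diffusion and prove an interpolation inequality for such averages. In Section \ref{samp} we introduce an amplitude of the solution, whose one-sided means are submartingales along this diffusion, even after a concave truncation. This property replaces Oleinik's inequality. Theorem \ref{upper} and its corollary are deduced in Section \ref{supper}, and Theorem \ref{lower} is proved in Section \ref{slower}.

\section{Averages along the adjoint diffusion}\label{sadj}

Until the end of Section \ref{supper}, $c$ and $C$ denote positive constants depending only on $f$ and $I$.

We first normalize the flux. If $u_*$ is the inflection point, the change of unknown
$$
U^\nu(t,x)=\tilde U^\nu(t,x-f'(u_*)t)+u_*x-f(u_*)t
$$
reduces the problem to $u_*=0$ and $f(0)=f'(0)=0$. Replacing $U^\nu(t,x)$ by $-U^\nu(t,-x)$ changes $f$ into $-f$. Hence we assume throughout the paper that
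\begin{equation}\label{norm}
f(0)=f'(0)=0,\qquad v\,f''(v)>0\quad\mbox{for } v\in I\setminus\{0\}.
\end{equation}
Changing $f$ outside $I$, we also assume that $f''$ is bounded.

In this section and the next one, $u^0$ is smooth with bounded derivatives of all orders, and $\nu>0$, $T>0$ and $x_0\in\R$ are fixed. By standard parabolic theory $u^\nu$ has bounded derivatives of all orders on $[0,T]\times\R$, and depends smoothly on $\nu$ in this class. We let $\cB$ be the space of functions $\varphi$ on $[0,T]\times\R$ such that $\varphi,\varphi_t,\varphi_x$ and $\varphi_{xx}$ are bounded and continuous, and we set
$$
\cL\varphi=-\varphi_t-f'(u^\nu)\,\varphi_x+\nu\,\varphi_{xx}.
$$
Then $\cL u^\nu=0$, and for every $\mathcal C^2$ function $G$
\begin{equation}\label{chain}
\cL\, G(\varphi)=G'(\varphi)\,\cL\varphi+\nu\,G''(\varphi)\,\varphi_x^2 .
\end{equation}

We use the nonlinear adjoint method of Evans \cite{E}, in probabilistic form.

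\begin{defi}
Let $B$ be a Brownian motion and $X$ the solution of
$$
dX_s=-f'(u^\nu(T-s,X_s))\,ds+\sqrt{2\nu}\,dB_s,\qquad X_0=x_0 .
$$
For a bounded Borel function $F$ on $[0,T]\times\R$ and for $\varphi\in\cB$ we let
$$
\av F=\mathbb E\int_0^TF(T-s,X_s)\,ds,\qquad N(\varphi)=\sup|\varphi|+\av{|\cL\varphi|}.
$$
\end{defi}

Thus $\av{\,\cdot\,}$ is a positive measure of mass $T$, which is absolutely continuous by Girsanov's theorem. For $\varphi\in\cB$, It\^o's formula gives
\begin{equation}\label{ito}
\av{\cL\varphi}=\mathbb E\,\varphi(0,X_T)-\varphi(T,x_0).
\end{equation}
In particular
\begin{equation}\label{sub}
0\leq\varphi\leq A\ \mbox{ and }\ \cL\varphi\geq0\quad\Longrightarrow\quad\av{\cL\varphi}\leq A\ \mbox{ and }\ N(\varphi)\leq2A .
\end{equation}

As in \cite{E,CG} we differentiate with respect to the viscosity. The function $V=\partial_\nu U^\nu$ belongs to $\cB$, vanishes at $t=0$ and satisfies $\cL V=-u^\nu_x$. Hence
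\begin{equation}\label{dnu}
\partial_\nu U^\nu(T,x_0)=\av{u^\nu_x}.
\end{equation}

The right-hand side will be bounded through the following inequality. Its proof follows the argument of Boccardo and Gallou\"et \cite{BG} for gradient estimates with measure data.

\begin{prop}\label{interp}
For every $\varphi\in\cB$,
$$
\nu\av{|\varphi_x|}\leq\bigl(2\pi\,\nu\,N(\varphi)\bigr)^{1/2}\,\bigl(T\av{\varphi^2}\bigr)^{1/4}.
$$
\end{prop}

{\it Proof.} Given $\mu>0$, let $G(s)=\int_0^s\arctan(\sigma/\mu)\,d\sigma$. Since $|G'|\leq\pi/2$, \eqref{chain} and \eqref{ito} yield
$$
\nu\av{\frac{\mu\,\varphi_x^2}{\mu^2+\varphi^2}}\leq\pi\sup|\varphi|+\frac\pi2\av{|\cL\varphi|}\leq\pi N(\varphi).
$$
By the Cauchy--Schwarz inequality,
$$
\av{|\varphi_x|}^2\leq\frac{\pi N(\varphi)}{\nu}\Bigl(\mu T+\frac{\av{\varphi^2}}{\mu}\Bigr),
$$
and we take the infimum over $\mu$. \hfill$\Box$

\medskip

The choice $\varphi=u^\nu$ gives back the rate $\nu^{1/2}$. To do better we shall use functions $\varphi$ which are small in mean square and for which $N(\varphi)$ is still under control.

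\section{One-sided means of the amplitude}\label{samp}

\subsection{Definition of the amplitude}

We need a convex entropy, comparable to $|v|$, of which the speed $f'(v)$ is an increasing function. This is where the uniqueness of the inflection point is used.

\begin{prop}\label{entropy}
For each $\eps\in\,]0,1/4]$ there are a convex $\mathcal C^2$ function $\eta_\eps:I\to[\eps,1]$ and a continuous increasing function $Q_\eps$ on $[\eps,1]$, smooth on $]\eps,1]$, such that

i) $f'(v)=Q_\eps(\eta_\eps(v))$ for $v\in I$;

ii) $Q_\eps'(s)\geq c\,s^k$ for $2\eps\leq s\leq1$;

iii) $\lim_{\eps\to0}|\eta_\eps'(v)|\geq c$ for $v\in I\setminus\{0\}$.
\end{prop}

{\it Proof.} By \eqref{norm} we have $f'(v)=v^{k+1}g(v)$ with $g$ smooth and positive on $I$. Let $\xi(v)=v\,g(v)^{1/(k+1)}$, so that $f'=\xi^{k+1}=|\xi|^{k+1}$. Then $\xi'(0)>0$, and $\xi'>0$ elsewhere in $I$ because $f''=(k+1)\,\xi^k\xi'$.

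Fix $\beta>\max_I|\xi''|/\xi'^2$ and let $\zeta=(e^{\beta|\xi|}-1)/\gamma$, where $\gamma$ is so large that $\zeta\leq1/2$ on $I$. Away from $0$ we have $|\zeta'|\geq c$ and
$$
\gamma\,\zeta''=\beta e^{\beta|\xi|}\bigl(\beta\xi'^2+\mathrm{sign}(\xi)\,\xi''\bigr)>0 .
$$
Since $\zeta'$ jumps upwards at $0$, $\zeta$ is convex. Moreover $\zeta\geq0$ and $\zeta^2$ is $\mathcal C^2$. Hence $\eta_\eps=(\zeta^2+\eps^2)^{1/2}$ is convex and $\mathcal C^2$, and satisfies $iii)$. Property $i)$ holds with
$$
Q_\eps(s)=\Bigl[\frac1\beta\log\bigl(1+\gamma\sqrt{s^2-\eps^2}\,\bigr)\Bigr]^{k+1}.
$$
For $s\geq2\eps$ the function $\sqrt{s^2-\eps^2}$ lies in $[s/2,s]$ and has derivative at least $1$, which gives $ii)$. \hfill$\Box$

\medskip

We fix $\eps$, call $w=\eta_\eps(u^\nu)$ the amplitude, and let $q$ be a primitive of $Q_\eps$, so that $q$ is convex. By \eqref{chain} and $i)$,
\begin{equation}\label{w}
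\cL w=-w_t-q(w)_x+\nu\,w_{xx}\geq0 .
\end{equation}
The constants below do not depend on $\eps$.

\subsection{The submartingale property}

\begin{defi}
For $z>0$ and a bounded function $\varphi$ we let
$$
E_z\varphi(t,x)=\int_0^{+\infty}\varphi(t,x+zs)\,e^{-s}\,ds,\qquad\mbox{and}\qquad r_z=E_zw .
$$
\end{defi}

The function $r_z$ belongs to $\cB$ and takes values in $[\eps,1]$. As in the study of nonlocal traffic models (see \cite{BS}), the exponential kernel is chosen for the identity
\begin{equation}\label{exp}
z\,(E_z\varphi)_x=E_z\varphi-\varphi .
\end{equation}

\begin{prop}\label{mean}
For every $z>0$ we have $\cL r_z\geq0$. Moreover there is $c_0>0$, depending only on $f$ and $I$, such that
$$
\cL r_z\geq\frac{c_0}{z}\,\max(r_z,w)^k\,(r_z-w)^2
$$
at all points where $\max(r_z,w)\geq4\eps$.
\end{prop}

{\it Proof.} Write $r=r_z$. We apply $E_z$ to \eqref{w}, then use \eqref{exp} and Jensen's inequality:
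$$
-r_t+\nu\,r_{xx}\geq\frac{E_z[q(w)]-q(w)}{z}\geq\frac{q(r)-q(w)}{z}.
$$
On the other hand $f'(u^\nu)\,r_x=q'(w)(r-w)/z$. With $b=\max(r,w)$ and $\delta=|r-w|$ we get
$$
z\,\cL r\geq q(r)-q(w)-q'(w)(r-w)=\int_{b-\delta}^{b}|r-s|\,Q_\eps'(s)\,ds\geq0 .
$$
Assume that $b\geq4\eps$. For $s\in[b-\delta/2,b-\delta/4]$ we have $|r-s|\geq\delta/4$ and $s\geq b/2\geq2\eps$. By Proposition \ref{entropy} $ii)$ the integral is then at least $c\,(b/2)^k\delta^2/16$. \hfill$\Box$

\subsection{Truncation at a given level}

Let $\theta(s)=s$ for $0\leq s\leq1$ and $\theta(s)=1+\arctan(s-1)$ for $s\geq1$. For $A>0$ we set
$$
\theta_A(s)=A\,\theta(s/A),\qquad\chi_A=\theta_{2A}-\theta_A .
$$
These functions are $\mathcal C^2$. On $[0,A]$, $\theta_A$ is the identity and $\chi_A$ vanishes. On $[0,+\infty[$,
\begin{equation}\label{theta1}
0\leq\theta_A\leq3A,\qquad0<\theta_A'\leq1,\qquad|\theta_A''|\leq\theta_A'/A .
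\end{equation}
Since $(1+s)^{-2}\leq\theta'(s)\leq5(1+s)^{-2}$, we also have, for all $s,\sigma\geq0$,
\begin{equation}\label{theta2}
\theta_{2A}'\leq C\,\theta_A',\qquad(\theta_A(s)-\theta_A(\sigma))^2\leq C\,\theta_A'(s)\,(s-\sigma)^2 .
\end{equation}

Although $\theta_A$ is concave, it preserves the sign of $\cL r_z$ as soon as $z$ exceeds a multiple of $\nu/A^{k+1}$, which is the width of a viscous shock of amplitude $A$. We let $K=2/c_0$.

\begin{prop}\label{trunc}
Let $A\geq4\eps$ and $z\geq K\nu/A^{k+1}$. Then

i) $N(\theta_A(r_z))\leq6A$;

ii) $\av{(\chi_A(r_z)-\chi_A(w))^2}+z^2\av{(\partial_x\,\chi_A(r_z))^2}\leq C\,z\,A^{1-k}$;

iii) $\av{(\theta_A(r_z)-\theta_A(w))^2}\leq C\,z^2A^2/\nu$.
\end{prop}

{\it Proof.} We write $r=r_z$ and $\varphi=\theta_A(r)$, and let
$$
\Omega=\{\max(r,w)\geq A\},\qquad D=\theta_A'(r)\,(r-w)^2\,{\bf 1}_\Omega .
$$
By \eqref{chain} and \eqref{exp},
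$$
\cL\varphi=\theta_A'(r)\,\cL r+\frac{\nu}{z^2}\,\theta_A''(r)\,(r-w)^2 .
$$
Outside $\Omega$ the last term vanishes. On $\Omega$ its modulus is at most $\nu D/(Az^2)\leq c_0A^kD/(2z)$, by \eqref{theta1} and the assumption on $z$. Hence Proposition \ref{mean} gives
$$
\cL\varphi\geq\frac{c_0A^k}{2z}\,D\geq0
$$
everywhere. From \eqref{sub} we deduce $i)$, as well as
\begin{equation}\label{D}
\av D\leq C\,z\,A^{1-k}.
\end{equation}

Both integrands in $ii)$ vanish outside $\Omega$. On $\Omega$ they are bounded by $CD$, in view of \eqref{theta1}, \eqref{theta2} and the identity $z\,\partial_x\chi_A(r)=\chi_A'(r)(r-w)$. Thus $ii)$ follows from \eqref{D}.

The integrand in $iii)$ is also bounded by $CD$ on $\Omega$, and $zA^{1-k}\leq z^2A^2/(K\nu)$. Outside $\Omega$ it equals $(r-w)^2=z^2\varphi_x^2$. Finally
$$
\cL(\varphi^2)=2\varphi\,\cL\varphi+2\nu\,\varphi_x^2\geq2\nu\,\varphi_x^2,
$$
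so that $\av{\varphi_x^2}\leq9A^2/(2\nu)$ by \eqref{sub}. This proves $iii)$. \hfill$\Box$

\section{The upper bound: Theorem \ref{upper} and corollary}\label{supper}

\subsection{Proof of Theorem \ref{upper}}

By Theorem \ref{known} and mollification of $U^0$, it is enough to consider smooth data as in Section \ref{sadj}. We shall prove that
\begin{equation}\label{goal}
\nu\av{|u^\nu_x|}\leq C\,\nu^\alpha T^{1-\alpha}
\end{equation}
for all $\nu$, $T$ and $x_0$. By \eqref{dnu} this gives $|\partial_\nu U^\nu(T,x_0)|\leq C\nu^{\alpha-1}T^{1-\alpha}$, and the theorem follows by integration in $\nu$.

\medskip

Let $A_j=2^{-j}$. If $\nu\leq T$ we let $J\geq0$ be the largest integer such that $A_J\geq(\nu/T)^{1/(2k+2)}$, and if $\nu>T$ we let $J=0$. We take $\eps\leq A_J/4$. To each level $A_j$, $1\leq j\leq J$, we associate two lengths
$$
z_j=\frac{K\nu}{A_j^{k+1}},\qquad\ell_j=K\Bigl(\frac{\nu^2T}{A_j^{k+1}}\Bigr)^{1/3}.
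$$
They satisfy $z_j\leq\ell_j$, because $TA_j^{2k+2}\geq\nu$. We set $g_0=w$, which equals $\theta_{A_0}(w)$ since $w\leq1$, and for $1\leq j\leq J$
$$
g_j=\theta_{A_j}(r_{z_j}),\qquad h_j=\chi_{A_j}(r_{\ell_j}),\qquad\psi_j=g_{j-1}-g_j-h_j .
$$
Then
\begin{equation}\label{dec}
w=g_J+\sum_{j=1}^J(h_j+\psi_j),
\end{equation}
and we bound the derivative of each term.

First, Proposition \ref{trunc} $ii)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{hjbound}
\nu\av{|\partial_xh_j|}\leq C\nu\Bigl(\frac{TA_j^{1-k}}{\ell_j}\Bigr)^{1/2}\leq C\,\nu^{2/3}T^{1/3}A_j^{(2-k)/3}.
\end{equation}

Next, $N(g_0)\leq2$ by \eqref{sub} and \eqref{w}. Proposition \ref{trunc} $i)$, at the levels $A_j$ and $2A_j$, bounds $N(g_j)$ and $N(h_j)$ by $CA_j$. Hence $N(\psi_j)\leq CA_j$. Since $\chi_{A_j}=\theta_{A_{j-1}}-\theta_{A_j}$, we can also write
$$
\psi_j=\bigl[g_{j-1}-\theta_{A_{j-1}}(w)\bigr]-\bigl[g_j-\theta_{A_j}(w)\bigr]-\bigl[h_j-\chi_{A_j}(w)\bigr].
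$$
The first bracket vanishes if $j=1$. Using Proposition \ref{trunc} $iii)$ for the first two brackets and $ii)$ for the third, we obtain
$$
\av{\psi_j^2}\leq C\,(z_j+\ell_j)\,A_j^{1-k}\leq C\,\ell_jA_j^{1-k}.
$$
Proposition \ref{interp} then yields
\begin{equation}\label{psibound}
\nu\av{|\partial_x\psi_j|}\leq C(\nu A_j)^{1/2}\bigl(T\ell_jA_j^{1-k}\bigr)^{1/4}\leq C\,\nu^{2/3}T^{1/3}A_j^{(2-k)/3}.
\end{equation}

Finally $N(g_J)\leq CA_J$ and $\av{g_J^2}\leq9TA_J^2$, so that $\nu\av{|\partial_xg_J|}\leq C(\nu T)^{1/2}A_J$ by the same proposition. Together with \eqref{dec}, \eqref{hjbound} and \eqref{psibound}, this gives
$$
\nu\av{|w_x|}\leq C\,(\nu T)^{1/2}A_J+C\,\nu^{2/3}T^{1/3}\sum_{j=1}^JA_j^{(2-k)/3}.
$$

If $\nu>T$ the sum is empty, and $(\nu T)^{1/2}\leq\nu^\alpha T^{1-\alpha}$. If $\nu\leq T$ the first term is at most $CT(\nu/T)^{(k+2)/(2k+2)}$. For $k=1$ the sum is bounded. For $k\geq3$ it is at most $CA_J^{(2-k)/3}$, and the second term has the same bound as the first, since
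$$
\frac23+\frac{2-k}{3(2k+2)}=\frac{k+2}{2k+2}.
$$
In all cases
$$
\nu\av{|\eta_\eps'(u^\nu)|\,|u^\nu_x|}\leq C\,\nu^\alpha T^{1-\alpha}.
$$

We now let $\eps$ go to $0$. The set where $u^\nu=0$ and $u^\nu_x\neq0$ has countable sections at each time, hence is negligible for $\av{\,\cdot\,}$. Proposition \ref{entropy} $iii)$ and Fatou's lemma give \eqref{goal}. \hfill$\Box$

\subsection{Proof of Corollary \ref{W1}}

Let $\Lambda=1+\max_I|f'|$, and let $P$ be the affine solution of the equation in \eqref{hj} which equals $U^0$ on $]R,+\infty[$ at $t=0$. The difference $Z=U^\nu-P$ solves $Z_t+aZ_x=\nu Z_{xx}$ for some coefficient $a$ with $|a|\leq\Lambda-1$, and
$$
|Z(0,x)|\leq|I|\,(R-x)_+\leq|I|\,\nu\,e^{(R-x)/\nu}.
$$
By the maximum principle $|Z(t,x)|\leq|I|\,\nu\,e^{(R+\Lambda t-x)/\nu}$. Hence $U=P$ for $x\geq R+\Lambda t$, and the integral of $|U^\nu-U|$ over this half-line is at most $|I|\,\nu^2$. The same holds for $x\leq-R-\Lambda t$, and on the remaining interval we use Theorem \ref{upper}. Optimality for $k=1$ follows from Theorem \ref{lower} $i)$. \hfill$\Box$

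\section{The lower bounds: Theorem \ref{lower}}\label{slower}

We keep the normalization \eqref{norm}. In this section the constants may depend on the datum, but not on $\nu$.

\subsection{A shock which emits characteristics}

We build a shock whose speed is the characteristic speed of its right state. Such shocks are a well-known feature of nonconvex laws (see \cite{Ba,D}).

For small $v>0$ consider the function $G(p)=f(p)-f(v)-f'(v)(p-v)$ on $[\min I,v]$. It first increases, then decreases to $G(v)=0$, and it is negative at $\min I$ because $f(\min I)<0$. Hence it has a unique zero $\bar v<v$, and
\begin{equation}\label{chord}
\bar v<0,\qquad f'(\bar v)>f'(v),\qquad G\geq0\ \mbox{ on }[\bar v,v].
\end{equation}
By the implicit function theorem $\bar v$ is a smooth function of $v$ with negative derivative, so that $f'(\bar v)$ has a positive derivative in $v$. Therefore the differential equation
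$$
\frac{d}{dt}\bigl[(1+t)f'(\bar v(t))\bigr]=f'(v(t)),
$$
started from a small $v(0)>0$, has a smooth solution on some interval $[0,T]$, with
$$
v(t)\geq v_1>0,\qquad-C_1\leq v'(t)\leq-c_1<0 .
$$
We prove $i)$ at time $T$. The scaling $U\mapsto T^{-1}U(Tt,Tx)$, $\nu\mapsto\nu/T$ then gives it at time $1$.

We let $s(t)=(1+t)f'(\bar v(t))$, so that $s'=f'(v)$, and
$$
U^-(t,x)=\min\bigl\{px-(1+t)f(p);\ \bar v(0)\leq p\leq\bar v(T)\bigr\}.
$$
Since $f''<0$ on this range of $p$, $U^-$ is a $\mathcal C^{1,1}$ solution of the inviscid equation. It decreases in $x$ and satisfies $U^-_{xx}\geq-C_0$. At $x=s(t)$ the minimizer is $\bar v(t)$, so that $S(t)=U^-(t,s(t))$ satisfies
\begin{equation}\label{S}
S'=\bar vf'(v)-f(\bar v)=vf'(v)-f(v).
\end{equation}

For $0\leq\tau\leq T$ we introduce the affine solution and the characteristic line
\begin{align*}
P_\tau(t,x)&=S(\tau)+v(\tau)(x-s(\tau))-f(v(\tau))(t-\tau),\\
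Y_\tau(t)&=s(\tau)+f'(v(\tau))(t-\tau).
\end{align*}
By \eqref{S}, $\partial_\tau P_\tau=v'(\tau)(x-Y_\tau(t))$. Moreover $Y_\tau(t)$ strictly decreases from $Y_0(t)$ to $s(t)$ as $\tau$ runs over $[0,t]$. Hence, for $x\geq s(t)$, the maximum
$$
U^+(t,x)=\max_{0\leq\tau\leq t}P_\tau(t,x)
$$
is attained at a unique $\tau$, given by $Y_\tau(t)=x$ if $x\leq Y_0(t)$ and equal to $0$ otherwise. It follows that $U^+$ is a $\mathcal C^1$ solution of the inviscid equation up to the curve $x=s(t)$, on which $U^+=S$ and $U^+_x=v$.

We take $U^0=\max(U^-(0,.),P_0(0,.))$, whose derivative has the properties listed in $i)$. Then
\begin{equation}\label{inviscid}
U=U^-\ \mbox{ for }x\leq s(t),\qquad U=U^+\ \mbox{ for }x\geq s(t).
\end{equation}
Indeed the function so defined is a classical solution off the curve. On the curve it has a convex corner, so no test function touches it from above. A test function touching it from below has its $(t,x)$-gradient on the segment joining $(-f(\bar v),\bar v)$ to $(-f(v),v)$, and the supersolution inequality is the last property in \eqref{chord}.

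\subsection{Proof of Theorem \ref{lower} i)}

The function $U^--C_0\nu t$ is a subsolution of \eqref{hj}, and $U^-$ decreases in $x$. Writing $y=x-s(t)$, we thus have
\begin{equation}\label{left}
U^\nu(t,x)\geq S(t)-C_0T\nu\qquad\mbox{for }y\leq0 .
\end{equation}

We build a second subsolution with a layer of width $\nu^{2/3}$ along the shock. This is the scale on which a Brownian motion is repelled by a curved barrier \cite{FS}. Let $|f''|\leq2C_2$, and set
$$
c_2=\min(c_1,v_1/T),\qquad C_3=2(C_1+c_2),\qquad\delta=\Bigl(\frac{\nu^2}{8C_2C_3}\Bigr)^{1/3}.
$$
The function $\phi(y)=\dfrac{C_3\delta}{2\nu}\,(\delta-y)_+^2$ satisfies, for $y\geq-\delta$,
$$
0\leq\phi\leq\frac{\nu}{4C_2},\qquad C_2\,\phi'^2\leq\frac{C_3\delta}{2}.
$$
With $C_4=C_0T+1/(4C_2)$ we define, in the region $y\geq-\delta$,
$$
W(t,x)=S(t)+v(t)\,y+\phi(y)+c_2\delta t-C_4\nu .
$$
This function is $\mathcal C^1$ and piecewise $\mathcal C^2$, and by \eqref{S}
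$$
W_t+f(W_x)-\nu W_{xx}=v'y+c_2\delta+\bigl[f(v+\phi')-f(v)-f'(v)\phi'\bigr]-\nu\phi'' .
$$
For $y>\delta$ the right-hand side is at most $(c_2-c_1)\delta\leq0$. For $|y|<\delta$ it is at most
$$
(C_1+c_2)\delta+C_3\delta/2-C_3\delta=0 .
$$
Thus $W$ is a subsolution. At $t=0$ we have $W\leq P_0\leq U^0$. On the boundary $y=-\delta$ we have $W\leq S-C_0T\nu\leq U^\nu$, by \eqref{left} and the inequality $c_2t\leq v(t)$. By comparison $U^\nu\geq W$, so that
\begin{equation}\label{gain}
U^\nu(\tau,x)\geq P_\tau(\tau,x)+c_2\delta\tau-C_4\nu
\end{equation}
for $0\leq\tau\leq T$ and $x\geq s(\tau)-\delta$. For $x\leq s(\tau)-\delta$ we have $P_\tau(\tau,x)\leq S(\tau)-c_2\delta\tau$, and \eqref{gain} follows from \eqref{left}. It therefore holds on the whole line.

Since $P_\tau$ solves the viscous equation, another comparison gives
$$
U^\nu(T,x)\geq P_\tau(T,x)+c_2\delta\tau-C_4\nu\qquad\mbox{for all }x\in\R.
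$$
At $x=Y_\tau(T)$ we have $P_\tau(T,x)=U(T,x)$ by \eqref{inviscid}. Letting $\tau$ run over $[T/2,T]$ we conclude that
$$
U^\nu(T,x)-U(T,x)\geq\frac{c_2T}{2}\,\delta-C_4\nu\qquad\mbox{for }s(T)\leq x\leq Y_{T/2}(T).
$$
This proves $i)$, since $\delta$ is a fixed multiple of $\nu^{2/3}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{lower} ii)}

We take $U^0(x)=b\,x_+$, with $b>0$ in $I$. Then $u$ takes values in $[0,b]$, where $f\geq0$, so that $U(1,0)\leq0$.

Given $A\in\,]0,b]$, let $H$ solve $H_t=\nu H_{xx}$ with $H(0,x)=A\,x_+$. Since $0\leq H_x\leq A$ and $f$ increases on $I$, the function $H-tf(A)$ is a subsolution of \eqref{hj}. Hence
$$
U^\nu(1,0)\geq A\,(\nu/\pi)^{1/2}-f(A)\geq A\,(\nu/\pi)^{1/2}-CA^{k+2}.
$$
We conclude by choosing $A=\kappa\,\nu^{1/(2k+2)}$, with $\kappa>0$ such that $C\kappa^{k+1}<\pi^{-1/2}$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ba} D. P. Ballou, Solutions to nonlinear hyperbolic Cauchy problems without convexity conditions, {\it Trans. Amer. Math. Soc.} {\bf 152}, p. 441-460 (1970).

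\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, {\it J. Funct. Anal.} {\bf 87}, p. 149-169 (1989).

\bibitem{BS} A. Bressan and W. Shen, On traffic flow with nonlocal flux: a relaxation representation, {\it Arch. Ration. Mech. Anal.} {\bf 237}, p. 1213-1236 (2020).

\bibitem{CD} L.-P. Chaintron and S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations, arXiv:2506.13255 (2025).

\bibitem{CG} M. Cirant and A. Goffi, Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case, arXiv:2502.15495 (2025).

\bibitem{CL} M. G. Crandall and P.-L. Lions, Two approximations of solutions of Hamilton-Jacobi equations, {\it Math. Comp.} {\bf 43}, p. 1-19 (1984).

\bibitem{D} C. M. Dafermos, Regularity and large time behaviour of solutions of a conservation law without convexity, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 99}, p. 201-239 (1985).

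\bibitem{E} L. C. Evans, Adjoint and compensated compactness methods for Hamilton-Jacobi PDE, {\it Arch. Ration. Mech. Anal.} {\bf 197}, p. 1053-1088 (2010).

\bibitem{FS} P. L. Ferrari and H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, {\it Ann. Probab.} {\bf 33}, p. 1302-1325 (2005).

\bibitem{F} W. H. Fleming, The convergence problem for differential games II, in {\it Advances in game theory}, Princeton University Press, p. 195-210 (1964).

\bibitem{K} S. N. Kru\v zkov, First order quasilinear equations in several independent variables, {\it Mat. Sb.} {\bf 81}, p. 228-255 (1970).

\bibitem{Ku} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, {\it USSR Comput. Math. Math. Phys.} {\bf 16}, p. 105-119 (1976).

\bibitem{NT} H. Nessyahu and E. Tadmor, The convergence rate of approximate solutions for nonlinear scalar conservation laws, {\it SIAM J. Numer. Anal.} {\bf 29}, p. 1505-1519 (1992).

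\bibitem{QSTY} J. Qian, T. Sprekeler, H. V. Tran and Y. Yu, Optimal rate of convergence in periodic homogenization of viscous Hamilton-Jacobi equations, arXiv:2402.03091 (2024).

\bibitem{TTX} T. Tang, Z.-H. Teng and Z. Xin, Fractional rate of convergence for viscous approximation to nonconvex conservation laws, {\it SIAM J. Math. Anal.} {\bf 35}, p. 98-122 (2003).

\end{thebibliography}
\end{document}
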